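# A short proof of the domain and Hölder regularity theorems for the Wentzell bi-Laplacian on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Ploß determined the domain of the bi-Laplacian with Wentzell boundary conditions on a Lipschitz domain and proved Hölder continuity of the solutions. We give a short proof of both theorems from textbook results. One Hilbert space identity identifies the operator. The endpoint $H^{3/2}$ regularity, which earlier proofs take from harmonic analysis, is proved here by a pointwise differential inequality and integration by parts.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain with Lipschitz boundary $\Gamma$ and surface measure $\sigma$. Let $\alpha\in L^\infty(\Omega)$ and $\beta,\gamma\in L^\infty(\Gamma)$ be real, with $\alpha$ and $\beta$ bounded below by a positive constant. We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_\Gamma$ for the inner products of $L^2(\Omega)$ and $L^2(\Gamma)$, and omit the trace symbol in boundary integrals. Put
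$$Ju=(u,\operatorname{tr}u),\qquad H^{3/2}_\Delta=\{u\in H^{3/2}(\Omega):\Delta u\in L^2(\Omega)\}.$$

Let $N$ be the space of all $w\in H^1(\Omega)$ with $\Delta w\in L^2(\Omega)$ for which some $g\in L^2(\Gamma)$ satisfies
$$(\nabla w,\nabla v)+(\Delta w,v)=(g,v)_\Gamma\qquad\text{for all }v\in H^1(\Omega).\tag{1}$$
Traces are dense in $L^2(\Gamma)$, so $g$ is unique. It is the weak normal derivative $\partial_\nu w$. The space $N_0=\{w\in N:\partial_\nu w=0\}$ is the domain of the Neumann Laplacian.

On $\mathcal H=L^2(\Omega)\times L^2(\Gamma,\beta^{-1}d\sigma)$ consider the form with domain $JN_0$ given by
$$\mathfrak a(Ju,Jv)=(\alpha\Delta u,\Delta v)+(\beta^{-1}\gamma u,v)_\Gamma .$$

**Theorem.**

**(a)** *The form $\mathfrak a$ is densely defined, symmetric, semibounded and closed. The associated operator $\mathcal A$ is self-adjoint with compact resolvent, and $-\mathcal A$ generates an analytic $C_0$-semigroup.*

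**(b)** *The operator is given by*
$$D(\mathcal A)=\{Ju:\ u\in H^{3/2}_\Delta,\ \alpha\Delta u\in H^{3/2}_\Delta,\ \partial_\nu u=0\},$$
$$\mathcal AJu=\big(\Delta(\alpha\Delta u),\ -\beta\,\partial_\nu(\alpha\Delta u)+\gamma\operatorname{tr}u\big).$$

**(c)** *There is $\theta=\theta(\Omega)\in(0,1)$ such that $u\in C^\theta(\overline\Omega)$ whenever $Ju\in D(\mathcal A^k)$ for an integer $k\ge d/2$. In particular, this holds on $D(\mathcal A^\infty)$.*

### Previous proofs

Parts (b) and (c) are the main results of Denk, Kunze and Ploß [DKP, Theorems 4.1 and 5.4, Remark 5.5], where $k=k(d)$ is not made explicit. Part (a) is from their Sections 3 and 6. For (b), they extend the Neumann trace to $\{u\in L^2:\Delta u\in L^2\}$, with values in a dual space from the theory of boundary triples. For (c), they combine Nittka's boundary Hölder estimate with an $H^{3/2}$ a priori bound, and interpolate between subspaces of products of Lebesgue spaces.

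The simplest later proof I know is due to Ploß [P], who also treats more general operators. He replaces boundary triples by a minimal operator, its adjoint, and a comparison of two abstract Neumann traces. The Sobolev regularity comes from the trace theory of [BGM].

The hard part of (b) is the identity
$$N=H^{3/2}_\Delta.\tag{2}$$
Both proofs obtain it from quoted endpoint theorems. These rest on the Jerison–Kenig theory [JK81, JK95] and on Dahlberg's area integral estimate [D]. Proofs of Dahlberg's estimate are reviewed in [JK26]. Those valid in all dimensions use good-$\lambda$ inequalities and harmonic measure, or layer potentials, or an adapted distance with Carleson measures and nontangential maximal functions [DKPV].

### What is new

Apart from the explicit value of $k$, the contribution is the proof.

1. Lemma 1, whose proof is one identity, gives both the density of the form domain and the operator. No extended or abstract traces are needed.
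2. Part (c) follows by applying the Riesz–Thorin theorem to one everywhere defined operator. It uses no fractional regularity.
3. Both inclusions in (2) are proved directly, without the harmonic analysis listed above. The main device is the superharmonic weight $K\partial_tG-|\nabla G|$ in Lemma 4, which I have not seen used for this purpose.

A reader who grants (2) needs only Section 2 for (a) and (b). Section 4 replaces the theory that the earlier proofs quote.

We use the representation theorem for closed forms, the standard embedding and trace theorems for $H^1$, the Riesz–Thorin theorem, and basic facts about harmonic functions [AG, GT]. For (c) alone we also use the interior De Giorgi–Nash estimate, stated in Section 3. The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$.

## 2. The operator

For $f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$, the Riesz representation theorem defines $R(f,g)\in H^1(\Omega)$ by
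$$(R(f,g),v)_{H^1}=(f,v)+(g,v)_\Gamma\qquad\text{for all }v\in H^1(\Omega).$$
The operator $R$ is bounded. By (1),
$$w=R(f,g)\iff w\in N,\quad w-\Delta w=f,\quad\partial_\nu w=g.\tag{3}$$
In particular, $1-\Delta$ maps $N_0$ onto $L^2(\Omega)$, with inverse $R(\cdot,0)$. The next lemma is an instance of the classical transposition argument.

**Lemma 1.** *Let $w,f\in L^2(\Omega)$ and $g\in L^2(\Gamma)$. Then*
$$(w,\Delta v)=(f,v)-(g,v)_\Gamma\qquad\text{for all }v\in N_0\tag{4}$$
*if and only if $w\in N$, $\Delta w=f$ and $\partial_\nu w=g$.*

*Proof.* Put $z=R(w-f,g)$. For $v\in N_0$ we have $(z,v-\Delta v)=(z,v)_{H^1}$, and hence
$$(z-w,\,v-\Delta v)=(w,\Delta v)-(f,v)+(g,v)_\Gamma .$$
Since $v-\Delta v$ runs through $L^2(\Omega)$, condition (4) says that $w=z$. Now use (3). ∎

**Proof of (a).** If $(f_1,f_2)$ is orthogonal to $JN_0$, then (4) holds with $w=0$, $f=f_1$ and $g=-f_2/\beta$. So $f_1=0$ and $f_2=0$, and $\mathfrak a$ is densely defined. It is clearly symmetric.

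For $u\in N_0$ we have $\|Ju\|_{\mathcal H}^2\lesssim\|u\|_{H^1}^2=(u-\Delta u,u)$. Therefore
$$\mathfrak a(Ju,Ju)+(1+\|\gamma\|_\infty)\|Ju\|_{\mathcal H}^2\approx\|u\|_2^2+\|\Delta u\|_2^2\approx\|u-\Delta u\|_2^2 .$$
By (3), $N_0$ is complete in the last norm, so $\mathfrak a$ is semibounded and closed. This norm dominates the $H^1$ norm, and $J:H^1(\Omega)\to\mathcal H$ is compact. The assertions about $\mathcal A$ follow from the representation theorem and the spectral theorem. ∎

**Proof of (b).** By definition, $Ju\in D(\mathcal A)$ and $\mathcal AJu=(f_1,f_2)$ mean that $u\in N_0$ and
$$(\alpha\Delta u,\Delta v)=(f_1,v)-(\beta^{-1}(\gamma u-f_2),v)_\Gamma\qquad\text{for all }v\in N_0 .$$
By Lemma 1, this is equivalent to
$$u\in N_0,\qquad w:=\alpha\Delta u\in N,\qquad\Delta w=f_1,\qquad\partial_\nu w=\beta^{-1}(\gamma\operatorname{tr}u-f_2).\tag{5}$$
Together with (2), which is proved in Section 4, this is (b). ∎

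## 3. Hölder continuity

The interior De Giorgi–Nash estimate [GT, Theorem 8.24] reads as follows. Let $Z\subset\mathbb R^d$ be bounded and open, let $Z'\Subset Z$, and let $q>d\ge2$. Let $a$ be a real, bounded, measurable, uniformly elliptic matrix on $Z$. There are $\theta\in(0,1)$ and $C$ such that every weak solution $w\in H^1(Z)$ of
$$-\operatorname{div}(a\nabla w)+w=f+\operatorname{div}F\tag{6}$$
satisfies $\|w\|_{C^\theta(\overline{Z'})}\le C(\|w\|_2+\|f\|_{q/2}+\|F\|_q)$.

For integers $j\le d$, set
$$Y_j=L^{2d/j}(\Omega)\times L^{2d/j}(\Gamma)\quad(j\ge1),\qquad Y_j=L^\infty(\Omega)\times L^\infty(\Gamma)\quad(j\le0).$$
These are Lebesgue spaces for the finite measure $dx+d\sigma$ on $\overline\Omega$. They increase with $j$, and $Y_d=\mathcal H$ as a set.

**Lemma 2.** *Let $w\in N$ and $(\Delta w,\partial_\nu w)\in Y_j$. Then $Jw\in Y_{j-1}$. If $j\le1$, then $w\in C^\theta(\overline\Omega)$, where $\theta=\theta(\Omega)\in(0,1)$.*

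*Proof.* We first show that $R:Y_1\to C^\theta(\overline\Omega)$ is bounded, by the usual reflection (compare [N]). For $d=1$ this follows from $H^1\subset C^{1/2}$, so let $d\ge2$. In the interior, the De Giorgi–Nash estimate applies directly to $y=R(f,g)$.

Near a boundary point, write $\Omega$ as $\{t>\varphi(x)\}$ and put $\tilde y(x,t)=y(x,\varphi(x)+t)$. For a small cylinder $Z=\{|x|<r,\ |t|<r\}$ and all $z\in C_c^\infty(Z)$,
$$\int_{t>0}(a\nabla\tilde y\cdot\nabla z+\tilde yz)=\int_{t>0}\tilde fz+\int\tilde g(x)z(x,0)\,dx=\int_{t>0}\big(\tilde fz-\tilde g(x)\,\partial_tz\big).$$
Here $a$ is bounded and uniformly elliptic, and $\tilde f,\tilde g\in L^{2d}$ are the transformed data. Add the same identity for the test function $z(x,-t)$. This shows that the even extension of $\tilde y$ solves an equation of the form (6) in $Z$, with $F=(0,\operatorname{sgn}(t)\tilde g(x))\in L^{2d}(Z)$. The estimate with $q=2d$ and a finite covering prove the claim.

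Thus $JR:Y_1\to Y_0$ is bounded. So is $JR:Y_d\to Y_{d-1}$, by the Sobolev and trace embeddings of $H^1(\Omega)$. The Riesz–Thorin theorem gives
$$JR:Y_i\to Y_{i-1}\qquad(1\le i\le d).$$
We may assume $j\ge1$. By (3), $w=R(w-\Delta w,\partial_\nu w)$. Starting from $Jw\in Y_d$, apply the last display for $i=d,d-1,\dots,j$. This gives $Jw\in Y_{j-1}$. If $j=1$, it also gives $w\in RY_1\subset C^\theta(\overline\Omega)$. ∎

**Proof of (c).** We show by induction that $D(\mathcal A^k)\subset Y_{d-2k}$. This is trivial for $k=0$. Let $k\ge1$ and $Ju\in D(\mathcal A^k)$. By the induction hypothesis, $Ju$ and $\mathcal AJu$ lie in $Y_{d-2k+2}$. By (5), so does $(\Delta w,\partial_\nu w)$, where $w=\alpha\Delta u$. Lemma 2 applied to $w$ gives
$$(\Delta u,\partial_\nu u)=(w/\alpha,0)\in Y_{d-2k+1}.$$
Lemma 2 applied to $u$ now gives $Ju\in Y_{d-2k}$, and $u\in C^\theta(\overline\Omega)$ if $2k\ge d$. ∎

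## 4. Proof that $N=H^{3/2}_\Delta$

For $d=1$ both spaces equal $H^2(\Omega)$, so let $d\ge2$. Both spaces are invariant under conjugation, so we take all functions real.

Let $\varphi:\mathbb R^{d-1}\to\mathbb R$ be bounded and $L$-Lipschitz, with $L\ge1$. Put
$$V=\{(x,t):t>\varphi(x)\},\qquad\delta(x,t)=t-\varphi(x),\qquad e=(0,\dots,0,1).$$
On $V$ we have $\delta\approx\operatorname{dist}(\cdot,\partial V)$. In Lemmas 3 and 4, the implied constants depend only on $d$ and $L$.

### 4.1. A harmonic height function

The following lemma is known from free boundary theory; see [CS, Chapter 11]. We include a proof.

**Lemma 3.** *There is $G\in C(\overline V)$, positive and harmonic in $V$ and zero on $\partial V$, such that $G-t$ is bounded,*
$$|\nabla_xG|\le L\,\partial_tG,\qquad\text{and}\qquad G\approx\delta\,|\nabla G|.$$

*Proof.* The maximum principle holds in $V$ for harmonic $h\in C(\overline V)$ that are bounded above. Indeed, suppose $h\le0$ on $\partial V$. Then $h^+$, extended by zero, is subharmonic in $\mathbb R^d$ and vanishes on a half-space. Averaging over large balls gives $\sup h^+\le\frac12\sup h^+$.

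Every boundary point satisfies an exterior cone condition. Perron's method therefore gives a bounded harmonic $h_0\in C(\overline V)$ with $h_0=t$ on $\partial V$. Put $G=t-h_0$. The cone $\mathcal C=\{t\ge L|x|\}$ satisfies $V+\mathcal C\subset V$. The maximum principle gives first $G\ge0$, and then
$$G(\cdot+\xi)\ge G\qquad(\xi\in\mathcal C).$$
Hence $|\nabla_xG|\le L\,\partial_tG$. The nonnegative harmonic function $\partial_tG$ is not identically zero, so it is positive. Extended by zero, $G$ is subharmonic in $\mathbb R^d$ and still nondecreasing in the directions of $\mathcal C$.

Let $X=Q+re$ with $Q\in\partial V$ and $r=\delta(X)>0$. Put $c=1/(6L)$ and $X'=Q+cre$. The ball of radius $2cr$ about $X'$ lies in $X-\mathcal C$, where $G\le G(X)$. A fixed proportion $\kappa=\kappa(d,L)>0$ of this ball lies in $Q-\mathcal C$, where $G=0$. The sub-mean value inequality gives $G(X')\le(1-\kappa)G(X)$. By Harnack's inequality for $\partial_tG$,
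$$G(X)\approx G(X)-G(X')=\int_{cr}^r\partial_tG(Q+se)\,ds\approx r\,\partial_tG(X)\approx r|\nabla G(X)|.\qquad∎$$

### 4.2. The area estimate

The next lemma is a form of Dahlberg's $L^2$ estimate. The proof is in the spirit of the complex-variable argument of Coifman, Jones and Semmes [CJS] in the plane, with $\nabla G$ in the role of the derivative of a conformal map.

**Lemma 4.** *For $v\in C_c^\infty(\mathbb R^d)$ put*
$$B=\int_{\mathbb R^{d-1}}v(x,\varphi(x))^2\,dx,\qquad S=\int_V\delta|\nabla v|^2,\qquad E=\int_V\delta|v\Delta v|.$$
*Then $S\lesssim B+E$ and $B\lesssim S+E$.*

*Proof.* Write $p=\nabla G$, $M=\nabla^2G$ and $m=|M|/|p|$, where $|M|$ is the Hilbert–Schmidt norm.

By Lemma 3, the set $V_\varepsilon=\{G>\varepsilon\}$ is the region above the graph of a smooth $L$-Lipschitz function $\varphi_\varepsilon$. As $\varepsilon\downarrow0$,
$$\varphi_\varepsilon\downarrow\varphi,\qquad\rho:=(G-\varepsilon)_+/|p|\ \uparrow\ G/|p|\approx\delta .$$
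It therefore suffices to prove the estimates, uniformly in $\varepsilon$, with $V_\varepsilon,\varphi_\varepsilon,\rho$ in place of $V,\varphi,\delta$. We keep the letters $B,S,E$. All integrations by parts now involve smooth functions of bounded support on a smooth domain.

*The bound for $S$.* Define
$$\psi=4L\,\partial_tG-|p|.$$
Since $|p|\le2L\,\partial_tG$, we have $|p|\le\psi\le4L|p|$ and $|\nabla\psi|\lesssim m\psi$.

The matrix $M$ is symmetric with trace zero. So each eigenvalue $\lambda$ satisfies $\lambda^2\le(d-1)(|M|^2-\lambda^2)$, that is, $\lambda^2\le(1-\frac1d)|M|^2$. This observation goes back to Stein and Weiss [SW]. As $p$ is harmonic, it gives
$$-\Delta\psi=\Delta|p|=\frac{|M|^2}{|p|}-\frac{|Mp|^2}{|p|^3}\ \ge\ \frac{|M|^2}{d\,|p|}\ \gtrsim\ m^2\psi .$$
Direct differentiation, followed by these bounds on $\nabla\psi$ and $\Delta\psi$, yields
$$\psi\,\Delta\Big(\frac{v^2}{\psi}\Big)-2v\Delta v=2\Big|\nabla v-v\frac{\nabla\psi}{\psi}\Big|^2-v^2\,\frac{\Delta\psi}{\psi}\ \gtrsim\ |\nabla v|^2+m^2v^2 .\tag{7}$$
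Multiply (7) by $(G-\varepsilon)/\psi\approx\rho$ and integrate over $V_\varepsilon$. Green's formula gives
$$\int_{V_\varepsilon}(G-\varepsilon)\,\Delta\Big(\frac{v^2}\psi\Big)=\int_{\partial V_\varepsilon}\frac{|p|}\psi\,v^2\,d\sigma\lesssim B.$$
Therefore
$$S+\int_{V_\varepsilon}\rho\,m^2v^2\lesssim B+E.\tag{8}$$

*The bound for $B$.* Put $F=\nabla(v^2)$ and
$$W=\frac{(p\cdot e)F+(F\cdot e)p-(F\cdot p)e}{|p|^2}.$$
Then $W\cdot\nabla G=F\cdot e=\partial_t(v^2)$, so
$$B=-\int_{V_\varepsilon}\partial_t(v^2)=-\int_{V_\varepsilon}W\cdot\nabla G=\int_{V_\varepsilon}(G-\varepsilon)\operatorname{div}W.$$
Because $F$ is a gradient, $p\cdot\nabla(F\cdot e)=p\cdot\partial_tF$. Hence the terms of $\operatorname{div}W$ in which $F$ is differentiated add up to $(p\cdot e)\Delta(v^2)/|p|^2$. The other terms are $O(|M||F|/|p|^2)$. Thus
$$|p|\,|\operatorname{div}W|\lesssim|\nabla v|^2+|v\Delta v|+m|v||\nabla v|.$$
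By Cauchy–Schwarz and (8),
$$B\lesssim S+E+S^{1/2}(B+E)^{1/2}.$$
Since $B$ is finite, Young's inequality gives $B\lesssim S+E$. ∎

### 4.3. The two inclusions

Recall that $H^{3/2}(\Omega)$ consists of the $h\in H^1(\Omega)$ with $\nabla h\in H^{1/2}(\Omega)$, that is, with
$$[\nabla h]^2:=\iint_{\Omega\times\Omega}\frac{|\nabla h(X)-\nabla h(Y)|^2}{|X-Y|^{d+1}}\,dX\,dY<\infty .$$

**Reduction to harmonic functions.** Both spaces in (2) contain $H^2(\Omega)$, and the Newtonian potential of a function in $L^2(\Omega)$ lies in $H^2(\Omega)$. After subtracting such a potential, it suffices to show that a harmonic $h\in H^1(\Omega)$ lies in $N$ if and only if it lies in $H^{3/2}(\Omega)$.

Let $r=r(X)=\operatorname{dist}(X,\Gamma)$. For every constant vector $b$, the interior gradient estimate gives
$$|\nabla^2h(X)|^2\lesssim r^{-d-2}\int_{|Y-X|<r/2}|\nabla h(Y)-b|^2\,dY.$$
Take $b=0$ or $b=\nabla h(X)$, multiply by $r^2$ or $r$ respectively, and integrate in $X$. This gives
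$$\int_\Omega r^2|\nabla^2h|^2\lesssim\|\nabla h\|_2^2,\qquad\int_\Omega r|\nabla^2h|^2\lesssim[\nabla h]^2.\tag{9}$$

**Localization.** By a partition of unity, $h$ is the sum of a function in $C_c^\infty(\Omega)$ and finitely many functions $u=\chi h$. Here $\chi\in C_c^\infty(U)$ and, after a rotation, $U\cap\Omega=U\cap V$ for a graph domain $V$ as above. We show that each $u$ lies in $H^{3/2}(\Omega)$ if $h\in N$, and in $N$ if $h\in H^{3/2}(\Omega)$. From now on, constants may depend on $h$ and $\chi$.

Extend $u$ by zero to $V$. We have $\Delta u=2\nabla\chi\cdot\nabla h+h\Delta\chi$, and $\delta\approx r$ on $\Omega\cap\operatorname{supp}\chi$. So $\Delta u\in L^2(V)$, and $\delta\nabla\Delta u\in L^2(V)$ by the first estimate in (9).

For $s>0$, the translate $u_s=u(\cdot+se)$ agrees on $\overline V$ with a function in $C_c^\infty(\mathbb R^d)$. Apply Lemma 4 to each $v=\partial_ju_s$. The error terms are bounded independently of $s$, because
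$$E=\int_V(\delta-s)_+|\partial_ju|\,|\partial_j\Delta u|\le\|\nabla u\|_2\,\|\delta\nabla\Delta u\|_2 .$$
Summing over $j$, we obtain, uniformly in $s>0$,
$$1+n(s)\approx1+\int_V(\delta-s)_+|\nabla^2u|^2,\qquad\text{where}\quad n(s)=\int_{\mathbb R^{d-1}}|\nabla u(x,\varphi(x)+s)|^2\,dx.\tag{10}$$

**Suppose $h\in H^{3/2}(\Omega)$.** By (9), $\int_V\delta|\nabla^2u|^2<\infty$. So $n$ is bounded, by (10). For $z\in C_c^\infty(\mathbb R^d)$ and small $s$, Green's formula gives
$$\Big|\int_V(\nabla u_s\cdot\nabla z+z\Delta u_s)\Big|=\Big|\int_{U\cap\Gamma}z\,\nu\cdot\nabla u_s\,d\sigma\Big|\lesssim\|z\|_{L^2(\Gamma)}.$$
As $s\to0$, we have $\nabla u_s\to\nabla u$ and $\Delta u_s\to\Delta u$ in $L^2(V)$. Hence
$$|(\nabla u,\nabla z)+(\Delta u,z)|\lesssim\|z\|_{L^2(\Gamma)}.$$
By density this holds for all $z\in H^1(\Omega)$. The Riesz representation theorem supplies the function $g$ in (1), so $u\in N$.

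**Suppose $h\in N$.** Testing (1) for $h$ with $\chi z$ and using the divergence theorem gives
$$\int_V\nabla u\cdot\nabla z=\int_{\partial V}gz\,d\sigma-\int_Vz\Delta u\qquad(z\in H^1(V)),$$
where $g=\chi\,\partial_\nu h+h\,\nu\cdot\nabla\chi\in L^2(\partial V)$. As in Savaré's translation method [S], take $z=u_s-u$. Put
$$\ell(s)=\int_{0<\delta<s}|\nabla u|^2=\int_0^sn(\tau)\,d\tau .$$
Integration along vertical segments gives $\|z\|_{L^2(\partial V)}^2\lesssim s\,\ell(s)$ and $\|z\|_{L^2(V)}\le s\|\nabla u\|_2$. Therefore
$$\ell(s)=\int_V\big(|\nabla u|^2-|\nabla u_s|^2\big)\le-2\int_V\nabla u\cdot\nabla z\lesssim\sqrt{s\,\ell(s)}+s .$$
Thus $\ell(s)\lesssim s$, and so $n$ is bounded along some sequence $s\to0$. By (10) and monotone convergence, $\int_V\delta|\nabla^2u|^2<\infty$.

Now put $\Phi(X,s)=\nabla u(X+se)$. By Fubini's theorem,
$$\|\Phi\|_{H^1(V\times(0,\infty))}^2\lesssim\int_V\delta\big(|\nabla u|^2+|\nabla^2u|^2\big)<\infty .$$
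Extend $\Phi$ to $H^1(\mathbb R^{d+1})$ by the reflections $s\mapsto-s$ and $t\mapsto2\varphi(x)-t$. Its trace on $\{s=0\}$ belongs to $H^{1/2}(\mathbb R^d)$. This trace equals $\nabla u$ on $V$, by continuity of translations in $L^2$. Hence $u\in H^{3/2}(\Omega)$.

This proves (2) and completes the proof of the Theorem. ∎

## References

[AG] D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[BGM] J. Behrndt, F. Gesztesy, M. Mitrea, *Sharp boundary trace theory and Schrödinger operators on bounded Lipschitz domains*, arXiv:2209.09230.

[CJS] R. R. Coifman, P. W. Jones, S. Semmes, *Two elementary proofs of the $L^2$ boundedness of Cauchy integrals on Lipschitz curves*, J. Amer. Math. Soc. 2 (1989).

[CS] L. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, Amer. Math. Soc., 2005.

[D] B. E. J. Dahlberg, *Weighted norm inequalities for the Lusin area integral and the nontangential maximal functions for functions harmonic in a Lipschitz domain*, Studia Math. 67 (1980).

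[DKP] R. Denk, M. Kunze, D. Ploß, *The Bi-Laplacian with Wentzell boundary conditions on Lipschitz domains*, Integral Equations Operator Theory 93 (2021); arXiv:2009.08364.

[DKPV] B. E. J. Dahlberg, C. E. Kenig, J. Pipher, G. C. Verchota, *Area integral estimates for higher order elliptic equations and systems*, Ann. Inst. Fourier 47 (1997).

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JK81] D. Jerison, C. E. Kenig, *The Neumann problem on Lipschitz domains*, Bull. Amer. Math. Soc. 4 (1981).

[JK95] D. Jerison, C. E. Kenig, *The inhomogeneous Dirichlet problem in Lipschitz domains*, J. Funct. Anal. 130 (1995).

[JK26] D. Jerison, C. E. Kenig, *The homogeneous and inhomogeneous Dirichlet problem*, arXiv:2602.19551.

[N] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011).

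[P] D. Ploß, *Elliptic fourth-order operators with Wentzell boundary conditions on Lipschitz domains*, arXiv:2405.02064.

[S] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998).

[SW] E. M. Stein, G. Weiss, *On the theory of harmonic functions of several variables. I*, Acta Math. 103 (1960).
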